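\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pa}{\mathrm{PA}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ig}{\mathcal{I}_\omega}
\newcommand{\True}{\mathsf{True}}

\begin{document}

\title{A short route from Turing-Taylor expansions\\ to Ignatiev's model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Turing-Taylor expansion, or spectrum, of a theory $U$ records for each $n$ how far $n$-consistency can be iterated over a weak base theory without leaving $U$. Joosten showed that, below Peano Arithmetic, these spectra are exactly the points of Ignatiev's model.

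We give a short proof of this correspondence, based on two applications of L\"ob's rule and on cut-elimination for predicate logic. It uses neither provability logic nor any earlier conservation theorem for reflection principles. Schmerl's formula comes out as a by-product.
\end{abstract}

\section{Introduction}

A sound theory becomes stronger when we add to it the assertion of its consistency, and Turing (\cite{Turing}) proposed to repeat this step transfinitely often. The same can be done with the statement $\la n\ra_U\top$ that $U$ is \emph{$n$-consistent}, that is, consistent with all true $\Pi_n$ sentences. Over a base theory $T$ this yields the progressions
\[
T_n^\alpha \ := \ T+\{\, \la n\ra_{T_n^\xi}\top \mid \xi<\alpha \,\}.
\]
The stage $|U|_n$ up to which the $n$-th progression stays inside $U$ is the $\Pi_{n+1}$ ordinal of $U$. The study of these ordinals goes back to Schmerl (\cite{Schmerl79}) and Beklemishev (\cite{Bek03}).

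Joosten (\cite{Joosten}) called the sequence $\la |U|_0,|U|_1,\ldots\ra$ the \emph{Turing-Taylor expansion} of $U$. He proved that the expansions of theories below Peano Arithmetic are the worlds of Ignatiev's model (\cite{Ignatiev}) for the closed fragment of the provability logic $\mathsf{GLP}_\omega$. The two halves of this result, Corollary~5.4 and Theorem~5.10 of \cite{Joosten}, are our Theorems~\ref{thm:one} and~\ref{thm:two}.

The earlier proofs have several layers. Joosten computes with the modal formulas known as worms and with their order types. He ties them to progressions by a conservation theorem (\cite[Theorem~17]{Bek05}), which in turn rests on Beklemishev's reduction property. Beklemishev later treated the correspondence algebraically (\cite{Bek18}) and extended it to transfinite spectra (\cite{Bek22}). The latter proof is short once one has Schmerl-type formulas for the consequences of a union of two progressions. These formulas are obtained there from a conservation theorem for worms (\cite[Theorem~8]{BP}). They can also be obtained from Schmerl's original formula by a further reflexive induction (\cite[Lemma~7.3]{Bek18}).

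In this paper we shall see that these layers can be skipped. The $(n{+}1)$-consistency of $T_{n+1}^\beta$ lets us take steps of length $\omega^\beta$ along the $n$-th progression (Lemma~\ref{lem:step}). If a stage is already closed under such steps, it gains no new $\Pi_{n+1}$ theorems (Lemma~\ref{lem:cons}). Both statements are known: the first is a form of the lower bound in Schmerl's formula, and the second is \cite[Lemma~5.6]{Joosten} in ordinal notation. Our point is that each is strong enough to serve as its own hypothesis in L\"ob's rule. Thus we never change the base theory, never compose progressions, and never compute the consequences of a general union.

The techniques have well-known sources. Using L\"ob's rule in place of transfinite induction is the reflexive induction of Schmerl and Girard (see \cite{Schmerl79}). The pass through a cut-free derivation in Lemma~\ref{lem:cons}, which we give in full, is adapted from Beklemishev's proof of the reduction property (\cite{Bek03,Bek05}). Reflection acts there as a formalized $\omega$-rule, as it does in \cite{Feferman,Schmerl82,Freund}. The short deductions from the two lemmas follow the pattern of \cite{Joosten,Bek22}.

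\section{Arithmetical preliminaries}

Throughout, $T$ is the base theory $\ea^+$ of \cite{Joosten}. It has symbols and defining equations for exponentiation and super-exponentiation, together with $\Delta_0$ induction, and its axioms are written as $\Pi_1$ sentences. We count the equality axioms among them, and we formulate $\pa$ in the same language. The classes $\Pi_n$ and $\Sigma_n$ are cumulative, so that they are closed under subformulas. We write $U\subseteq V$ if $V$ proves all theorems of $U$, and $U\equiv_n V$ if $U$ and $V$ have the same $\Pi_{n+1}$ theorems.

\emph{Elementary} means Kalm\'ar elementary. Each elementary function is bounded by a tower $2^x_c$ of some fixed height $c$, whereas $T$ proves that $2^x_y$ exists for all $x$ and $y$.

We use the standard arithmetization of syntax (\cite{HP,Bek05}). For $n\geq1$, let $\True_n$ be the usual $\Pi_n$ truth definition for $\Pi_n$ sentences. Verifiably in $T$, the uniform Tarski biconditionals and the instances of provable $\Sigma_1$-completeness have $T$-proofs that depend elementarily on the formula concerned.

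Let $U$ extend $T$ by an elementary set of axioms, which may depend on parameters. By $\Box_U\theta(\dot{\vec y})$ we express that $U$ proves the instance of $\theta$ at the numerals for $\vec y$. The formula $\la0\ra_U\top$ is the ordinary consistency statement. For $n\geq1$, the formula $\la n\ra_U\top$ is $\forall z\,\sigma(z)$, where $\sigma(z)$ is the $\Sigma_n$ formula
\[
\text{``if $z$ is a $U$-proof of $\neg\pi$ for a $\Pi_n$ sentence $\pi$, then $\neg\True_n(\pi)$''.}
\]
Thus $\la n\ra_U\top$ is $\Pi_{n+1}$, and over $T$ it follows from $\la n+1\ra_U\top$. Both items of the next lemma are standard; the second goes back to Feferman (\cite{Feferman}).

\begin{lemma}\label{lem:basic}
Let $U$ be as above.
\begin{enumerate}
\item For each $\Pi_{n+1}$ formula $\theta(\vec y)$ we have $T\vdash \la n\ra_U\top\wedge\Box_U\theta(\dot{\vec y})\to\theta(\vec y)$. Verifiably in $T$, the proof depends elementarily on $\theta$.
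\item If $n\geq1$ and $\la n\ra_U\top$ is $\forall z\,\sigma(z)$, then $T\vdash\forall z\,\Box_U\sigma(\dot z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reason in $T$. If $\theta(\vec y)$ is provable and false, a counterexample to its leading universal quantifiers gives a true $\Pi_n$ sentence that $U$ refutes. This contradicts $\la n\ra_U\top$, by one Tarski biconditional or, when $n=0$, by one instance of $\Sigma_1$-completeness.

If $z$ is a $U$-proof of $\neg\pi$ with $\pi\in\Pi_n$, then $U$ proves $\neg\True_n(\pi)$ and hence $\sigma(z)$. If $z$ is no such proof, then $U$ verifies this fact and again proves $\sigma(z)$.
\end{proof}

Besides G\"odel's second incompleteness theorem, we shall quote three classical results. The third is needed only to locate our theories relative to $\pa$.

\begin{proposition}[L\"ob's rule, \cite{Lob}]
If $T\vdash\Box_T\phi\to\phi$ for a sentence $\phi$, then $T\vdash\phi$.
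\end{proposition}

\begin{proposition}[Cut-elimination, see {\cite[Chapter~V]{HP}}]\label{prop:cut}
Provably in $T$, each sequent that is derivable in predicate logic has a cut-free derivation.
\end{proposition}

We use one-sided sequents: finite sets of formulas in negation normal form, read as disjunctions. Cut-free derivations start from axioms $\Gamma,P,\neg P$ with $P$ atomic and use only the introduction rules for $\wedge$, $\vee$, $\forall$ and $\exists$.

\begin{proposition}[Kreisel and L\'evy, \cite{KL}; see also \cite{Bek05}]\label{prop:KL}
The theories $\pa$ and $T+\{\la n\ra_T\top\mid n<\omega\}$ have the same theorems.
\end{proposition}

\section{Ordinal preliminaries}

Ordinal variables range below $\varepsilon_0$, and inside $T$ they range over the usual Cantor normal form notations. The \emph{last exponent} is given by $\ell(0)=0$ and $\ell(\gamma+\omega^\beta)=\beta$. We have $\ell(\alpha)<\alpha$ for $\alpha>0$. Since powers of $\omega$ are closed under addition, we also have, provably in $T$,
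\begin{equation}\label{eq:closed}
\xi<\alpha \ \text{ and } \ \delta<\ell(\alpha) \quad\Longrightarrow\quad \xi+\omega^\delta<\alpha .
\end{equation}

\begin{definition}
The set $\Ig$ of points of Ignatiev's model consists of the sequences $\vec\alpha=\la\alpha_0,\alpha_1,\ldots\ra$ of ordinals below $\varepsilon_0$ such that $\alpha_{n+1}\leq\ell(\alpha_n)$ for all $n$.
\end{definition}

The progressions are formalized in the usual, smooth way (\cite[Section~2]{Bek03}). For each $n$, the fixed point lemma gives an elementary definition of the axioms of $T_n^\alpha$, with $\alpha$ as a parameter, such that provably in $T$
\[
T_n^\alpha = T+\{C_n(\xi)\mid\xi<\alpha\}, \qquad\text{where}\quad C_n(\xi):=\la n\ra_{T_n^\xi}\top .
\]
All axioms of $T_n^\alpha$ are $\Pi_{n+1}$, and by transfinite induction they are all true. The sets of axioms provably grow with $\alpha$, whence
\begin{equation}\label{eq:mono}
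T\vdash\ \xi\leq\eta\wedge C_n(\eta)\to C_n(\xi).
\end{equation}
So, verifiably in $T$, of the axioms $C_n(\xi)$ that occur in a proof only the one with the largest $\xi$ is needed.

\section{Adjacent Turing progressions}

\subsection{What the higher progression adds}

\begin{lemma}\label{lem:step}
For each $n$ we have
\[
T\vdash\forall\beta\,\forall\gamma\ \big(C_{n+1}(\beta)\wedge C_n(\gamma)\to C_n(\gamma+\omega^\beta)\big).
\]
\end{lemma}

\begin{proof}
Call this sentence $\Psi$. By L\"ob's rule we may reason in $T$ under the assumption $\Box_T\Psi$. Suppose $C_{n+1}(\beta)$ and $C_n(\gamma)$. The conjunction of $C_n(\gamma)$ with a true $\Pi_n$ sentence is a true $\Pi_{n+1}$ sentence, so the theory $W:=T_{n+1}^\beta+C_n(\gamma)$ is $n$-consistent. By \eqref{eq:mono} it therefore suffices to see that $W\vdash C_n(\xi)$ for each $\xi<\gamma+\omega^\beta$.

This is clear if $\xi\leq\gamma$. Otherwise $\xi\leq\gamma+\omega^\delta\cdot k$ for some $\delta<\beta$ and $k<\omega$. Now $W$ proves $\Psi$ and has the axioms $C_{n+1}(\delta)$ and $C_n(\gamma)$. Applying $\Psi$ in succession $k$ times gives a $W$-proof, of elementary size, of $C_n(\gamma+\omega^\delta\cdot k)$ and hence of $C_n(\xi)$.
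\end{proof}

\subsection{When the higher progression adds nothing}

\begin{lemma}\label{lem:cons}
For each $n$, the theory $T$ proves: for all $\alpha$ and all $\beta\leq\ell(\alpha)$,
\[
T_n^\alpha+T_{n+1}^\beta\ \equiv_n\ T_n^\alpha .
\]
\end{lemma}

\begin{proof}
Call this sentence $\Phi$. By L\"ob's rule we may reason in $T$ and assume that we are given a $T$-proof $q$ of $\Phi$.

Let $\beta\leq\ell(\alpha)$, put $V:=T_n^\alpha$, and let $\pi$ be a $\Pi_{n+1}$ sentence provable in $V+T_{n+1}^\beta$. We must show that $V\vdash\pi$, and we may assume $\beta>0$. By \eqref{eq:mono} there is a $\delta<\ell(\alpha)$ with $V+C_{n+1}(\delta)\vdash\pi$. Write $C_{n+1}(\delta)$ as $\forall z\,\sigma(z)$ with $\sigma\in\Sigma_{n+1}$, as in its definition. We first remove a single instance of this axiom.

\medskip\noindent
\emph{Claim. If $t$ is a term, $\theta$ is a $\Pi_{n+1}$ formula and $V\vdash\sigma(t)\to\theta$, then $V\vdash\theta$.}

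\medskip
Replacing $\theta$ by a prenex form of $z=t\to\theta$ with $z$ fresh, we may assume that $t$ is a variable $z$. Let $\vec y$ list $z$ and the free variables of $\theta$. Since $\alpha$ is a limit, the given proof is a proof in $T_n^\xi$ for some $\xi<\alpha$. Put $\gamma:=\xi+\omega^\delta$. Then $\ell(\gamma)=\delta$, and $\gamma<\alpha$ by \eqref{eq:closed}, so that $C_n(\gamma)$ is an axiom of $V$. Hence $V$ proves, in turn,
\[
\begin{array}{ll}
\Box_{T_n^\gamma}\big(\sigma(\dot z)\to\theta(\dot{\vec y})\big) & \text{by formalizing the given proof,}\\[3pt]
\Box_{T_n^\gamma+T_{n+1}^\delta}\,\theta(\dot{\vec y}) & \text{by Lemma~\ref{lem:basic}(2),}\\[3pt]
\Box_{T_n^\gamma}\,\theta(\dot{\vec y}) & \text{by $\Phi$, which $V$ proves via $q$,}\\[3pt]
\theta(\vec y) & \text{by $C_n(\gamma)$ and Lemma~\ref{lem:basic}(1).}
\end{array}
\]
This proves the Claim.

\medskip
By Proposition~\ref{prop:cut} there is a cut-free derivation $d$ of a sequent
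\[
\neg A_1,\ \ldots,\ \neg A_r,\ \exists z\,\neg\sigma(z),\ \pi ,
\]
where the $A_i$ are axioms of $V$ and thus $\Pi_{n+1}$. For a sequent $\Gamma$ in $d$, let $\Gamma^*$ be the disjunction of its members other than $\exists z\,\neg\sigma(z)$. By the subformula property, each of these members is $\Pi_{n+1}$ or arises from some $\neg A_i$ by instantiating zero or more leading existential quantifiers. Those of the second kind are refutable in $V$. So $\Gamma^*$ is equivalent in $V$ to a $\Pi_{n+1}$ formula.

We show $V\vdash\Gamma^*$ by induction along $d$. Axioms, and inferences whose principal formula is not $\exists z\,\neg\sigma(z)$, are handled by pure logic. If $\Gamma$ is obtained by introducing $\exists z\,\neg\sigma(z)$ from $\neg\sigma(t)$, the induction hypothesis gives $V\vdash\sigma(t)\to\Gamma^*$, and the Claim gives $V\vdash\Gamma^*$. At the end-sequent we obtain $V\vdash\pi$.

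It remains to see that this induction is available in $T$. Each step, the Claim included, builds a $V$-proof by a fixed elementary operation from at most two earlier proofs and the data $d,q,\alpha,\delta$. If $m$ bounds these data, the proof built at height $h$ is therefore below $2^m_{c(h+1)}$ for a standard constant $c$. With this bound included in the induction hypothesis, $\Delta_0$ induction suffices.
\end{proof}

From here on, nothing needs to be formalized. For a sequence $\vec\alpha$ we put
\[
(\vec\alpha)_{\sf tt}:=\bigcup_{i<\omega}T_i^{\alpha_i}.
\]

\begin{corollary}\label{cor:cons}
If $\vec\alpha\in\Ig$, then $(\vec\alpha)_{\sf tt}\equiv_n\bigcup_{i\leq n}T_i^{\alpha_i}$ for each $n$.
\end{corollary}

\begin{proof}
Let $S_m:=\bigcup_{i\leq m}T_i^{\alpha_i}$. As proofs are finite, it suffices to show $S_{m+1}\equiv_m S_m$ for all $m\geq n$. If $S_{m+1}$ proves a $\Pi_{m+1}$ sentence $\pi$, then $T_m^{\alpha_m}+T_{m+1}^{\alpha_{m+1}}\vdash\rho\to\pi$, where $\rho$ is a conjunction of axioms $C_i(\xi)$ of $S_m$ with $i<m$. Up to logical equivalence $\rho$ is $\Pi_m$, and so $\rho\to\pi$ is $\Pi_{m+1}$. By Lemma~\ref{lem:cons} and the soundness of $T$ we get $T_m^{\alpha_m}\vdash\rho\to\pi$, whence $S_m\vdash\pi$.
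\end{proof}

\section{Spectra and Ignatiev's model}

\begin{definition}
For a theory $U\supseteq T$, let $|U|_n:=\sup\{\alpha<\varepsilon_0\mid T_n^\alpha\subseteq U\}$. The \emph{Turing-Taylor expansion} or \emph{spectrum} of $U$ is $tt(U):=\la|U|_0,|U|_1,\ldots\ra$. It is \emph{convergent} if $U$ has the same theorems as $\bigcup_n T_n^{|U|_n}$.
\end{definition}

By \eqref{eq:mono} we have, for all $\alpha<\varepsilon_0$,
\begin{equation}\label{eq:ord}
\alpha<|U|_n \quad\Longleftrightarrow\quad U\vdash C_n(\alpha).
\end{equation}

\subsection{From theories to points}

\begin{lemma}\label{lem:ell}
If $U\supseteq T$ and $|U|_n<\varepsilon_0$, then $|U|_{n+1}\leq\ell(|U|_n)$.
\end{lemma}

\begin{proof}
Let $\alpha:=|U|_n$, so that $U\nvdash C_n(\alpha)$. By \eqref{eq:ord} it suffices to show that $U\vdash C_{n+1}(\ell(\alpha))\to C_n(\alpha)$. For $\alpha=0$ this is $\la n+1\ra_T\top\to\la n\ra_T\top$. Otherwise $\alpha=\gamma+\omega^{\ell(\alpha)}$ for some $\gamma<\alpha$. Then $U\vdash C_n(\gamma)$, and Lemma~\ref{lem:step} applies.
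\end{proof}

As in \cite{Bek22}, the first half of the correspondence needs no convergence assumption.

\begin{theorem}\label{thm:one}
If $\ea^+\subseteq U\subseteq\pa$ and $U\not\equiv_0\pa$, then $tt(U)\in\Ig$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ell} we only need $|U|_0<\varepsilon_0$. Let $\pi$ be a $\Pi_1$ theorem of $\pa$ that $U$ does not prove. By Proposition~\ref{prop:KL} we have $T_m^1\vdash\pi$ for some $m$. Consider the point
\[
\vec\alpha=\la\ldots,\omega^\omega,\omega,1,0,0,\ldots\ra\in\Ig
\]
with $\alpha_m=1$ and $\alpha_i=\omega^{\alpha_{i+1}}$ for $i<m$. Since $(\vec\alpha)_{\sf tt}\vdash\pi$, Corollary~\ref{cor:cons} gives $T_0^{\alpha_0}\vdash\pi$. Thus $T_0^{\alpha_0}\not\subseteq U$, and $|U|_0\leq\alpha_0<\varepsilon_0$.
\end{proof}

\subsection{From points to theories}

\begin{theorem}\label{thm:two}
Let $\vec\alpha\in\Ig$ and $U:=(\vec\alpha)_{\sf tt}$. Then $tt(U)=\vec\alpha$. Moreover, $U\subseteq\pa$ and $U\not\equiv_0\pa$.
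\end{theorem}

\begin{proof}
Clearly $|U|_n\geq\alpha_n$. If the inequality were strict, $U$ would prove the $\Pi_{n+1}$ sentence $C_n(\alpha_n)$. By Corollary~\ref{cor:cons}, so would a theory $W:=T_n^{\alpha_n}+\rho$, where $\rho$ is a true $\Pi_n$ sentence that collects finitely many axioms $C_i(\xi)$ with $i<n$. Lemma~\ref{lem:basic}(1), applied to $\neg\rho$, then gives $W\vdash\neg\Box_{T_n^{\alpha_n}}\neg\rho$. So the sound theory $W$ would prove its own consistency, contrary to G\"odel's second incompleteness theorem. Hence $tt(U)=\vec\alpha$.

By Proposition~\ref{prop:KL}, all the ordinals $|\pa|_n$ are positive. If one of them were below $\varepsilon_0$, then by Lemma~\ref{lem:ell} the later ones would form an infinite descending sequence. So $\pa$ proves every $C_n(\xi)$. In particular it contains $U$, and it proves the $\Pi_1$ sentence $C_0(\alpha_0)$, which $U$ does not.
\end{proof}

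A theory with a convergent expansion is determined by that expansion, and by Theorem~\ref{thm:two} the expansion of $(\vec\alpha)_{\sf tt}$ converges for each $\vec\alpha\in\Ig$. The two theorems therefore give the full correspondence.

\begin{corollary}
Consider, up to deductive equivalence, the theories $U$ with $\ea^+\subseteq U\subseteq\pa$ and $U\not\equiv_0\pa$ whose Turing-Taylor expansion converges. The map $tt$ is a bijection from these theories onto $\Ig$, with inverse $\vec\alpha\mapsto(\vec\alpha)_{\sf tt}$.
\end{corollary}

\subsection{Schmerl's formula as a by-product}

We end by recovering the fine structure formula of \cite{Schmerl79,Bek03} over $\ea^+$. Let $\beta>0$. Any ordinal whose last exponent is at least $\beta$ is itself at least $\omega^\beta$, so Lemma~\ref{lem:ell} shows that $T_{n+1}^\beta$ contains $T_n^{\omega^\beta}$. Lemma~\ref{lem:cons} with $\alpha=\omega^\beta$ now reads
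\[
T_{n+1}^\beta\ \equiv_n\ T_n^{\omega^\beta}.
\]

\end{document}
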